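# Minimax and adaptive localisation of a gradual change in the jumps of an Itô semimartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Vetter and Dette estimate the onset of a gradual change in the jump measure of a discretely observed Itô semimartingale. Their rate is slower than $k^{-1/(2\varpi)}$, where $k$ is the time horizon and $\varpi$ is the order of the change. We improve the exponent for every $\varpi$ under their assumptions, and also in the later setting of Hoffmann and Dette with jumps of arbitrary size. The new exponents are optimal. One data-driven estimator attains the minimax rate for $\varpi<3/2$ and loses only a power of $\log\log k$ for $\varpi>3/2$. We show that this loss is unavoidable.

## 1. Setting

We observe $\Delta_iX=X_{i\Delta}-X_{(i-1)\Delta}$ for $1\le i\le n$, where $\Delta\to0$, $k=n\Delta\to\infty$ and
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_{|x|\le1}x\,d(\mu-\bar\mu)+\int_0^t\!\!\int_{|x|>1}x\,d\mu .$$
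Here $\mu$ is a Poisson random measure with intensity $\bar\mu(ds,dx)=g(s/k,x)\,ds\,dx$, and $\int(1\wedge x^2)g(y,x)\,dx\le B$. The predictable processes $b,\sigma$ may depend on $n$ and on past jumps. Put $u=k^{-1/2}$. We treat two models, with all bounds uniform in time.

**Model A (jumps of size at least $\varepsilon$).** Let $\rho=\rho_n=1\{|x|\ge\varepsilon\}$. Let $H_z=[z,\infty)$ for $z>0$ and $H_z=(-\infty,z]$ for $z<0$. The index $z$ ranges over $|z|\ge\varepsilon$. Assume, for some $p>2$ and $\tau=(p-2)/(p+1)$,
$$g(y,x)\le B\ \text{ for }|x|\ge\varepsilon/4,\qquad E|b_s|^{3p/(p+4)}+E|\sigma_s|^p\le B,\qquad k\Delta^\tau\le1 .$$
For large $n$, this follows from Assumptions 2.1 and 2.4 of [HVD].

**Model B (jumps of arbitrary size).** Let $\rho:\mathbb R\to[-1,1]$ be $C^1$ and vanish exactly at $0$, with $|\rho'(x)|\le B|x|^{q-1}$ for some $q>1$. Let $\rho_n=\rho\,1\{|x|>2u\}$ and $H_z=(-\infty,z]$, $z\in\mathbb R$. Assume
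$$|\rho(x)|g(y,x)\le B,\qquad \int|x|^{q-1}g(y,x)\,dx\le B,\qquad Eb_s^2+E\sigma_s^6\le B,\qquad k^5\Delta\le1 .$$
For a kernel not depending on $n$, and after rescaling $\rho$, this follows from Assumption 2.3 of [HD]. In their notation take $q=p$; their conditions give $p>1+\beta$, $\tau<1/5$, $m_b>2$ and $m_\sigma>6$.

In both models, $\|\cdot\|$ is the supremum over $z$, and
$$U(t,z)=\int_0^t\!\!\int_{H_z}\rho(x)g(y,x)\,dx\,dy,\qquad U_n(t,z)=\frac1k\sum_{i\le nt}\rho_n(\Delta_iX)1\{\Delta_iX\in H_z\}.$$
For $0\le s\le t\le1$ put $D(s,t)=U(s)-\frac stU(t)$, with $D(0,0)=0$. Define $D_n$ in the same way from $U_n$. The measure of time variation and the change point are
$$\mathcal D(\theta)=\sup_{0\le s\le t\le\theta}\|D(s,t)\|,\qquad\theta_0=\inf\{\theta:\mathcal D(\theta)>0\}.$$
As in [HVD], we assume
$$|\mathcal D(\theta_0+x)-cx^\varpi|\le Kx^{\varpi+\eta}\qquad(0\le x\le\lambda).\tag{1}$$
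Necessarily $\varpi\ge1$ (see Section 4).

Fix the model and the positive constants $B,c,K,\lambda$. Let $\mathcal C(\varpi,\eta)$ be the class of laws satisfying (1) with $\theta_0\in[\lambda,1-\lambda]$. We also allow $\eta=0$ when $K<c$; then (1) only says that $\mathcal D(\theta_0+x)\asymp x^\varpi$.

Constants $C$ may depend on the class, $n$ is large, and all $O_P$ and $o_P$ statements are uniform over the class.

## 2. Previous results

Theorem 4.2 of [HVD], which builds on [VD], gives in Model A an estimator with error
$$O_P\big((\varkappa_n/\sqrt k)^{1/\varpi}\big),\qquad\varkappa_n\to\infty .\tag{2}$$
Their Theorem 4.3 shows that this order is exact for their estimator. Hoffmann and Dette [HD] extend the method and the rate to jumps of arbitrary size. To my knowledge, (2) is the best known rate in both models, and no minimax lower bound was known.

More is known for scalar signals.

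- For a regression function leaving its baseline like $x_+^{\varpi-1}$, the exponent $1/(2\varpi-1)$ appears in [MBS]. Up to logarithms, it is also the best rate in the recent paper [HNS].
- An unknown order is treated in a fully parametric model in [DJ].
- The two exponents below, and the transition between them, were found by Neumann [N] and Goldenshluger, Tsybakov and Zeevi [GTZ] for locating a jump after convolution with a known kernel. Their indices correspond to $\varpi-1$ and $\eta$. Adaptation to smoothness in that problem is studied in [GJTZ].

The deconvolution methods use the known kernel, and hence the known order of the singularity. Here the order is unknown. Moreover, (1) constrains only a supremum over infinitely many coordinates, none of which need be monotone or have an expansion of its own.

## 3. New results

### The estimators

Put $h_j=2^{-j}$, $e_j=\sqrt{h_j/k}$, $J=\lceil\log_2k\rceil$ and $L=\log\log k$.

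**Zooming.** Start with $m_0=1/2$. Given $m_j$, let $I_j=[m_j-h_j,m_j+h_j]$ and define
$$Y_j(\theta)=\sup\{\|D_n(s,t)\|:\ s\le t,\ \ s,t\in[m_j-h_j,\theta]\cap[0,1]\},\qquad\theta\in I_j,$$
$$a_j=Y_j(m_j+h_j),\qquad m_{j+1}=\inf\{\theta\in I_j:Y_j(\theta)>\sqrt{a_je_j}\}.$$
An empty supremum is $0$, and $m_{j+1}=m_j$ if the last set is empty. Set $\tilde\theta=m_J$. The threshold is the geometric mean of the observed signal and the noise level, so there is no tuning parameter.

**Extrapolation.** Let $Y\ge0$ be nondecreasing on $[t',t'']$, and let $t_i=\inf\{t:Y(t)\ge2^{-i}Y(t'')\}$. Aitken's extrapolation [A] is
$$\operatorname{Ait}(Y)=\frac{t_1t_3-t_2^2}{t_1-2t_2+t_3},$$
with value $t''$ if the denominator vanishes. For $\eta>0$ let $\hat\theta_\eta=\operatorname{Ait}(Y_j)$, where $j\le J$ is the first index with $a_jh_j^\eta\le e_j$. Here and below, take $J$ if there is no such index.

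**The adaptive estimator.** Let $\hat\jmath\le J$ be the first index with $a_j\le e_j\log k$. If $h_{\hat\jmath}\le k^{-1/2}\log^2k$, set $\hat\theta=\tilde\theta$.

Otherwise we use a rule of Lepski's type [L]. Put $\hat\Lambda=1+\|U_n(\tilde\theta)\|/\tilde\theta$, or $\hat\Lambda=1$ if $\tilde\theta\notin(0,1]$. Call $\varphi(t)=a(t-\vartheta)_+^\omega$, with $a,\omega>0$, a *power curve with foot* $\vartheta$. Find the smallest $i\le\hat\jmath$ for which a single power curve satisfies
$$\sup_{I_j}|Y_j-\varphi|<160\sqrt{\hat\Lambda L}\;e_j\qquad\text{for all }i\le j\le\hat\jmath .\tag{3}$$
Let $\hat\theta$ be the foot of such a curve, or $\tilde\theta$ if there is none. Since (3) is strict, we may take the first such curve in a fixed enumeration of rational parameters.

### The theorems

Write
$$\gamma=\gamma(\eta)=\frac{1+\eta}{2\varpi+2\eta-1}.$$
For $\eta>0$, we have $\gamma>1/(2\varpi-1)$ exactly when $\varpi>3/2$.

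**Theorem 1.** In Models A and B the following hold uniformly over $\mathcal C(\varpi,\eta)$.

(a) For $\eta\ge0$, $\ \tilde\theta-\theta_0=O_P(k^{-1/(2\varpi-1)})$.

(b) For $\eta>0$, $\ \hat\theta_\eta-\theta_0=O_P(k^{-\gamma})$.

(c) For $\eta>0$, the estimator $\hat\theta$, which uses none of $\varpi,\eta,c,K,\lambda,B$, satisfies
$$\hat\theta-\theta_0=\begin{cases}O_P\big(k^{-1/(2\varpi-1)}\big),&\varpi\le3/2,\\[2pt] O_P\big((\log\log k/k)^{\gamma}\big),&\varpi>3/2.\end{cases}$$

**Theorem 2.** In either model, fix $\varpi\ge1$ and $c,K>0$. Let $\lambda$ be small enough and $B$ large enough.

(a) Let $r_n=k^{-1/(2\varpi-1)}$ if $\varpi<3/2$ or $\eta=0$. For $\eta>0$, let $r_n=(k\log k)^{-1/2}$ if $\varpi=3/2$, and $r_n=k^{-\gamma}$ if $\varpi>3/2$. There is $c_0>0$ such that, with the infimum over all estimators,
$$\liminf_n\ \inf_{\check\theta}\ \sup_{P\in\mathcal C(\varpi,\eta)}P(|\check\theta-\theta_0|\ge c_0r_n)\ge\tfrac14 .$$

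(b) Let $\varpi>3/2$ and $\bar\eta>0$. There is $c_0>0$ with the following property. If $\check\theta_n-\theta_0=O_P(k^{-\gamma(\bar\eta)})$ on $\mathcal C(\varpi,\bar\eta)$, then for Lebesgue-almost every $\eta\in(0,\bar\eta)$,
$$\limsup_n\ \sup_{P\in\mathcal C(\varpi,\eta)}P\big(|\check\theta_n-\theta_0|\ge c_0(\log\log k/k)^{\gamma(\eta)}\big)=1 .$$

Thus the iterated logarithm is the price of not knowing $\eta$, while not knowing $\varpi$ costs nothing. For the changes in [HVD, Example 4.6], which have $\eta=1$, we obtain:

| Change | $\varpi$ | Rate (2), omitting $\varkappa_n$ | Minimax rate |
|---|---|---|---|
| abrupt | 1 | $k^{-1/2}$ | $k^{-1}$ |
| linear | 2 | $k^{-1/4}$ | $k^{-2/5}$ |
| quadratic | 3 | $k^{-1/6}$ | $k^{-2/7}$ |

Like (2), these are rates in probability. The upper and lower bounds match except when $\varpi=3/2$ and $\eta>0$, where a factor $\sqrt{\log k}$ remains. The constant in (3) is not optimised.

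## 4. The noise near the change point

Put $v_0=U(\theta_0)/\theta_0$. Since $\mathcal D(\theta_0)=0$, we have $U(s)=sv_0$ for $s\le\theta_0$. For $s\le\theta_0\le t$ it follows that $D(s,t)=s(v_0-U(t)/t)$, whose norm is largest at $s=\theta_0$. Hence
$$\mathcal D(\theta)=\sup_{\theta_0\le s\le t\le\theta}\|D(s,t)\|,\qquad\|U(t)-tv_0\|\le\mathcal D(t)/\lambda .\tag{4}$$
As $U$ is Lipschitz, $\|D(s,t)\|\le C(t-s)$. Together with (4), this forces $\varpi\ge1$.

Extend $\mathcal D$ by $0$ to the left of $0$ and by $\mathcal D(1)$ to the right of $1$. By (1), monotonicity and boundedness, there are $c_1,c_2>0$ with
$$c_1x^\varpi\le\mathcal D(\theta_0+x)\le c_2x^\varpi\qquad(0\le x\le2).\tag{5}$$

Let $\nu_i(dx)=\bar\mu\big(((i-1)\Delta,i\Delta]\times dx\big)$.

**Lemma 1.** There are independent real variables $\xi_i$, variables $R_i\ge0$, and a function $w:\mathbb R\to[-1,1]$ such that, for all $i$ and $z$,
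$$\big|\rho_n(\Delta_iX)1\{\Delta_iX\in H_z\}-w(\xi_i)1\{\xi_i\in H_z\}\big|\le R_i+|w(\xi_i)|1\{|\xi_i-z|\le u\}.\tag{6}$$
Moreover, each of the following is $O(\Delta u)$, uniformly in $i$ and $z$:
$$ER_i,\qquad E|w(\xi_i)|1\{|\xi_i-z|\le u\},$$
$$Ew(\xi_i)1\{\xi_i\in H_z\}-\int_{H_z}\rho\,d\nu_i,\qquad E|w(\xi_i)|-\int|\rho|\,d\nu_i .$$

*Proof in Model A.* Let $\xi_i$ be the $i$-th increment of the sum of the two jump integrals in $X$. Take $w=1\{|x|\ge\varepsilon-u\}$ and $R_i=1\{|\Delta_iX-\xi_i|>u\}$. Then (6) holds. Since $u\ge\Delta^{\tau/2}$, the Markov, Jensen and Burkholder–Davis–Gundy inequalities give
$$ER_i\le C\Delta^{(1-\tau/2)3p/(p+4)}+C\Delta^{(1-\tau)p/2}=2C\Delta^{1+\tau/2}\le2C\Delta u .$$
The other three bounds follow from the density bound, from $\Delta^{1/2}\le u$, and from
$$P(\xi_i\in H_z)=\nu_i(H_z)+O(\Delta^{3/2})\qquad(|z|\ge\varepsilon/2).\tag{7}$$

To prove (7), let $\ell=\min(\varepsilon/16,1)$. Write $\xi_i$ as the sum of the jumps of modulus above $\ell$ plus an independent remainder $Z$. Then $Z=Z'+O(\Delta)$, where $Z'$ is the compensated sum of the other jumps. In particular $E|Z|\le C\Delta^{1/2}$.

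For $|x|\le\ell$ we have $e^{\alpha x}-1-\alpha x\le(x/\ell)^2e^{|\alpha|\ell}$. Taking $\alpha=\pm\ell^{-1}\log(1/\Delta)$ gives $Ee^{\alpha Z'}\le C$. Therefore
$$P(|Z|>\varepsilon/4)\le P(|Z'|>\varepsilon/8)\le C\Delta^2 .$$
So the cases of no large jump and of at least two large jumps contribute $O(\Delta^2)$ to $P(\xi_i\in H_z)$. Exactly one large jump contributes
$$e^{-\nu_i(|x|>\ell)}\,E\,\nu_i\big(\{|x|>\ell\}\cap(H_z-Z)\big)=\nu_i(H_z)+O(\Delta E|Z|+\Delta^2),$$
by the density bound on the event $|Z|\le\varepsilon/4$. This proves (7).

*Proof in Model B.* Here $\Delta\le u^{10}$. Call a jump large if its modulus exceeds $u^2$. Let $\xi_i$ be the large jump in the $i$-th interval if there is exactly one, and $0$ otherwise. Take $w=\rho$.

The expected number of large jumps is at most $B\Delta u^{-4}$, so two or more occur with probability $O(\Delta u^2)$. Outside that event, $\Delta_iX-\xi_i$ is a sum of four terms:

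- the compensator of the jumps with $u^2<|x|\le1$, which has modulus at most $B\Delta u^{-2}\le u/4$;
- the drift, with second moment $O(\Delta^2)$;
- the Brownian integral, with sixth moment $O(\Delta^3)$;
- the compensated small jumps, whose $m$-th cumulant is $O(\Delta u^{2m-4})$ for $m\ge2$, and whose sixth moment is therefore $O(\Delta u^8)$.

By Markov's inequality, $P(|\Delta_iX-\xi_i|>u)=O(\Delta u^2)$.

If $|x'-x|\le u$, then $|\rho_n(x')-\rho(x)|\le Cu|x|^{q-1}$. Indeed, if $|x'|\le2u$, then $|x|\le3u$ and $|\rho(x)|\le B|x|^q$. Otherwise $|x|>u$ and the mean value theorem applies. So (6) holds with
$$R_i=Cu|\xi_i|^{q-1}+2\cdot1\{|\Delta_iX-\xi_i|>u\}.$$
Away from $0$, the law of $\xi_i$ is $1-O(u^6)$ times the restriction of $\nu_i$ to $\{|x|>u^2\}$. The four bounds now follow from $|\rho|g\le B$, $\int|x|^{q-1}g\,dx\le B$ and $|\rho(x)|\le C|x|^{q-1}$. ∎

**Lemma 2.** Let $\xi_1,\dots,\xi_m$ be independent, $|w|\le1$, and $V\ge\max(1,\sum_iEw(\xi_i)^2)$. Let $M$ be the supremum of
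$$\Big|\sum_{i=l}^{l'}\big(w(\xi_i)1\{\xi_i\in Q\}-Ew(\xi_i)1\{\xi_i\in Q\}\big)\Big|$$
over $l\le l'\le m$ and intervals $Q\subset\mathbb R$. Then $EM\le C\sqrt V$, and $P(M>x)\le4e^{-x^2/(256V)}$ for $0\le x\le16V$.

*Proof.* Let $\Gamma_{l'}$ be the supremum with $l=1$, $l'$ fixed and $Q=(-\infty,t]$, $t\in\mathbb Q$. Then $\Gamma$ is a submartingale and $M\le4\max_l\Gamma_l$. Let $0<\alpha\le1/2$. Symmetrisation with independent random signs $\varsigma_i$ gives
$$Ee^{\alpha\Gamma_m}\le E\exp\Big(2\alpha\sup_t\Big|\sum_i\varsigma_iw(\xi_i)1\{\xi_i\le t\}\Big|\Big).$$
Condition on the $\xi_i$ and sort them. The supremum is then at most the maximal modulus of the partial sums of independent symmetric variables. By Lévy's inequality, and since $\cosh y\le1+y^2$ for $|y|\le1$,
$$Ee^{\alpha\Gamma_m}\le4E\prod_i\cosh(2\alpha w(\xi_i))\le4e^{4\alpha^2V}.$$
Doob's inequality gives $P(M>x)\le4\exp(-\alpha x/4+4\alpha^2V)$. For the tail bound take $\alpha=x/(32V)$. For the mean take $\alpha=1/(2\sqrt V)$ and integrate. ∎

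Put $\Lambda=\|v_0\|+\frac12$ and
$$A_j=[\theta_0-2h_j,\theta_0+2h_j]\cap[0,1],\qquad\mathcal E_j=\sup_{s,t\in A_j,\ s\le t}\|D_n(s,t)-D(s,t)\| .$$

**Lemma 3.** (i) $E\sup_t\|U_n(t)-U(t)\|\le Cu$, and $E\mathcal E_j\le Ce_j$ whenever $h_j\ge1/k$.

(ii) Let $\varpi>1$ and let $\bar h_n\to0$ be deterministic. With probability tending to one, $\mathcal E_j\le158\sqrt{\Lambda L}\,e_j$ for all $j$ with $u\le h_j\le\bar h_n$.

*Proof.* Let $N=U_n-U$. For $A=[t',t'']\subset[0,1]$ put $\operatorname{osc}(A)=\sup_{s,t\in A}\|N(t)-N(s)\|$. Summing (6) over blocks of indices gives
$$\operatorname{osc}(A)\le\frac{M_A+M'_A}{k}+Q_A,\qquad Q_A\ge0,\quad EQ_A\le C(u|A|+1/n).\tag{8}$$
Here $M_A$ and $M_A'$ are the suprema of Lemma 2 for $w$ and $|w|$, formed from the indices $\lfloor nt'\rfloor<i\le\lfloor nt''\rfloor$. The term $1/n$ accounts for rounding.

In both models $\rho$ has constant sign on each side of $0$. Hence $\int_A\int|\rho|g\le3\|U(t'')-U(t')\|$. For the same indices, Lemma 1 gives
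$$\sum_iEw(\xi_i)^2\le3k\|U(t'')-U(t')\|+C(ku|A|+1)\le C'(k|A|+1).\tag{9}$$
By Lemma 2, $E\operatorname{osc}(A_j)\le Ce_j$ for $h_j\ge1/k$, and $E\operatorname{osc}([0,1])\le Cu$.

Next,
$$D_n(s,t)-D(s,t)=N(s)-N(t)+\frac{t-s}tN(t).$$
Since $\theta_0\ge\lambda$, we have $(t-s)/t\le8h_j/\lambda$ on $A_j$. Thus
$$\mathcal E_j\le\operatorname{osc}(A_j)+Ch_j\operatorname{osc}([0,1]),\tag{10}$$
which proves (i).

For (ii), consider the event that $Q_{A_j}+Ch_j\operatorname{osc}([0,1])>e_j$ for some $j$ in the stated range. By Markov's inequality, its probability is at most
$$C\sum_{u\le h_j\le\bar h_n}\big(h_j^{1/2}+(kh_j)^{-1/2}\big)\to0 .$$
By (4) and (5), the increment of $U$ over $A_j$ has norm at most $4h_j\|v_0\|+Ch_j^\varpi$. So (9) allows $V=12\Lambda kh_j$ in Lemma 2.

Take $x=\sqrt{512VL}$, which is at most $16V$ because $V\ge6\sqrt k$. Each of $M_{A_j},M'_{A_j}$ exceeds $x$ with probability at most $4/\log^2k$, and there are $O(\log k)$ indices $j$. Finally $2x/k<157\sqrt{\Lambda L}\,e_j$. Now combine (8) and (10). ∎

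## 5. Proof of Theorem 1

### Part (a)

Let $S_j=h_j^\varpi/e_j=\sqrt k\,h_j^{\varpi-1/2}$. This sequence decreases geometrically, and $S_j\ge1$ implies $h_j\ge1/k$. For $T\ge1$ define
$$\Omega_T=\{\mathcal E_j\le S_j^{1/4}e_j\ \text{ for all }j\text{ with }S_j\ge T\}.$$
Lemma 3(i) and Markov's inequality give
$$P(\Omega_T^c)\le C\sum_{S_j\ge T}S_j^{-1/4}\le C'T^{-1/4}.$$

We claim that there are constants $T_0,c_3,c_4>0$ such that, on $\Omega_T$ with $T\ge T_0$, every $j$ with $S_j\ge T$ satisfies
$$|m_j-\theta_0|\le h_j/2,\qquad\sup_{I_j}|Y_j-\mathcal D|\le\mathcal E_j,\qquad c_3S_j\le a_j/e_j\le c_4S_j .\tag{11}$$

The first assertion holds for $j=0$. Suppose it holds for some $j$ with $S_j\ge T$. Then
$$[\theta_0,\theta_0+h_j/2]\subset I_j\subset[\theta_0-2h_j,\theta_0+2h_j].$$
By (4), replacing $D_n$ by $D$ in the definition of $Y_j$ gives exactly $\mathcal D$. This proves the second assertion. The third follows from (5) and $\mathcal E_j\le S_j^{1/4}e_j$, if $T_0$ is large.

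Enlarge $T_0$ if necessary. For $\theta\in I_j$ with $\theta\le\theta_0$,
$$Y_j(\theta)\le S_j^{1/4}e_j\le\sqrt{c_3S_j}\,e_j\le\sqrt{a_je_j},$$
whereas
$$Y_j(\theta_0+h_j/4)\ge(c_14^{-\varpi}S_j-S_j^{1/4})e_j>\sqrt{c_4S_j}\,e_j\ge\sqrt{a_je_j}.$$
Hence $\theta_0\le m_{j+1}\le\theta_0+h_{j+1}/2$. This completes the induction.

Let $j$ be the last index with $S_j\ge T$. Then $j\le J$ and $h_j\le2(T^2/k)^{1/(2\varpi-1)}$. At all later steps, $|m_{i+1}-m_i|\le h_i$ by construction. So on $\Omega_T$,
$$|\tilde\theta-\theta_0|\le h_j/2+2h_j\le5(T^2/k)^{1/(2\varpi-1)}.$$
This proves (a).

### Stability of the extrapolation

**Lemma 4.** There are $d_0,C>0$, depending only on $\varpi$, with the following property. Let $Y\ge0$ be nondecreasing on $[t',\theta+x]$, where $t'\le\theta$ and $x>0$. Suppose that
$$\sup_t|Y(t)-c(t-\theta)_+^\varpi|\le d\,cx^\varpi\qquad\text{with }d\le d_0 .$$
Then $|\operatorname{Ait}(Y)-\theta|\le C\,d\,x$. If in addition $Y$ is a power curve, then $\operatorname{Ait}(Y)$ is its foot.

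*Proof.* The map $\operatorname{Ait}$ commutes with increasing affine changes of $t$ and is unchanged by rescaling $Y$. So we may assume $\theta=0$ and $x=c=1$.

The inequality $Y(t)\ge2^{-i}Y(1)$ holds when $t_+^\varpi\ge2^{-i}+2d$ and fails when $t_+^\varpi<2^{-i}-2d$. Hence $t_i=v^i+O(d)$ for $i=1,2,3$, where $v=2^{-1/\varpi}$. The numerator of $\operatorname{Ait}(Y)$ is $O(d)$, and the denominator is $v(1-v)^2+O(d)$. This gives the bound.

Suppose $Y$ is a power curve with foot $\vartheta$. The $t_i$ are interior points, so $Y(t_i)=2^{-i}Y(1)>0$. Thus $(t_2-\vartheta)^2=(t_1-\vartheta)(t_3-\vartheta)$, which says that $\operatorname{Ait}(Y)=\vartheta$. ∎

From now on take $T=\sqrt{\log k}$ and work on $\Omega_T$, whose probability tends to one. Let $\varphi_0(t)=c(t-\theta_0)_+^\varpi$. If $S_j\ge T$ and $2h_j\le\lambda$, then (1) and (11) give
$$\sup_{I_j}|Y_j-\varphi_0|\le\mathcal E_j+K(2h_j)^{\varpi+\eta}.\tag{12}$$
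Moreover, the right endpoint of $I_j$ is $\theta_0+x$ with $h_j/2\le x\le3h_j/2$.

### Part (b)

Let $\bar h=k^{-1/(2\varpi+2\eta-1)}$. When $h_j\asymp\bar h$ we have $S_j\asymp\bar h^{-\eta}\gg T$. So (11) holds at these scales and at all coarser ones, and it gives
$$a_jh_j^\eta/e_j\asymp(h_j/\bar h)^{\varpi+\eta-1/2}.$$
Hence the selected index lies in a deterministic set of bounded cardinality on which $h_j\asymp\bar h$.

By Lemma 3(i), the right side of (12) at this index is $O_P(\bar h^{\varpi+\eta})$. Lemma 4 with $d=O_P(\bar h^\eta)$ gives an error of order $O_P(\bar h^{1+\eta})=O_P(k^{-\gamma})$.

### Part (c)

By (11), $S_{\hat\jmath}\asymp\log k$, that is,
$$h_{\hat\jmath}\asymp(\log^2k/k)^{1/(2\varpi-1)}.$$
If $\varpi\le3/2$, this is $O(k^{-1/2}\log k)$. Then $\hat\theta=\tilde\theta$, and (a) applies.

If $\varpi>3/2$, then $h_{\hat\jmath}>k^{-1/2}\log^2k$, so rule (3) is used. By (a) and Lemma 3(i), $\hat\Lambda=\Lambda+\frac12+o_P(1)$.

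Let $j^*$ be the first index with $K(2h_j)^{\varpi+\eta}\le\sqrt L\,e_j$. This inequality persists for $j\ge j^*$. Also
$$h_{j^*}\asymp\bar h:=(L/k)^{1/(2\varpi+2\eta-1)},$$
so $j^*<\hat\jmath$. By (12) and Lemma 3(ii), with probability tending to one, $\varphi_0$ satisfies (3) with $i=j^*$.

The selected curve $\hat\varphi$ therefore satisfies (3) for some $i\le j^*$. Both curves then fit on $I_{j^*}$, so
$$\sup_{I_{j^*}}|\hat\varphi-\varphi_0|\le320\sqrt{\hat\Lambda L}\,e_{j^*}=O_P(\bar h^{\varpi+\eta}).$$
Lemma 4 applied to $\hat\varphi$ gives $\hat\theta-\theta_0=O_P(\bar h^{1+\eta})=O_P((L/k)^\gamma)$. ∎

*Remark.* Parts (a) and (b) also hold when $\theta_0=0$. In that case replace (10) by $\mathcal E_j\le2\operatorname{osc}(A_j)$.

## 6. Proof of Theorem 2

Take $X_0=0$, $b=0$ and $\sigma=1$. Choose a smooth function $\pi\ge0$ supported in $[1+\varepsilon,2+\varepsilon]$ with $|\int\rho\pi|=1$; in Model B take $\varepsilon=1$. For a Lipschitz function $F$ with $F(0)=0$ and $F'\ge-1$, let $P_F$ be the law with
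$$g(y,x)=(1+F'(y))\,\pi(x).$$
Then $\|D(s,t)\|=|F(s)-\frac stF(t)|$. Writing $\mathcal D_F$ for the corresponding function $\mathcal D$, we get
$$|\mathcal D_F(\theta)-\mathcal D_{\tilde F}(\theta)|\le2\sup_{[0,\theta]}|F-\tilde F|.\tag{13}$$

We first construct a law for which (1) holds with no remainder.

**Lemma 5.** There are $\lambda_0\in(0,1/4]$ and a convex $F$ vanishing on $[0,1/2]$ such that $\mathcal D_F(\frac12+x)=cx^\varpi$ for $0\le x\le\lambda_0$. Its derivative $f$ is locally absolutely continuous on $(1/2,1]$, and
$$0\le f(\tfrac12+x)\le Cx^{\varpi-1},\qquad0\le f'(\tfrac12+x)\le Cx^{\varpi-2}\quad\text{a.e.}$$

*Proof.* By homogeneity take $c=1$. Write $x=t-\frac12$, $\psi(t)=x^\varpi$ and $I=[\frac12,\frac12+\lambda_0]$. We construct $F(t)=tG(t)$ on $I$ and keep $f$ constant to the right of $I$. For convex $F$, the function $s\mapsto sG(t)-F(s)$ is concave and nonnegative on $[0,t]$. It suffices to make its maximum equal to $\psi(t)$.

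If $\varpi=1$, take $G=2x$. Then $f(\frac12+)=1\ge G$. The maximum is attained at $s=\frac12$ and equals $x$.

Let $\varpi>1$. Let $\mathcal Z$ be the set of nondecreasing 1-Lipschitz maps $\zeta:I\to I$ with $\zeta(\frac12)=\frac12$. It is a compact convex subset of $C(I)$. For $\zeta\in\mathcal Z$ put
$$G(t)=\int_{1/2}^t\frac{\psi'}\zeta,\qquad f=(tG)'=G+\frac{t\psi'}\zeta .$$
Almost everywhere,
$$f'=\frac{t\psi''}\zeta+\Big(2-\frac{t\zeta'}\zeta\Big)\frac{\psi'}\zeta,\qquad0\le\frac{t\zeta'}\zeta\le2 .$$
So, with constants depending only on $\varpi$,
$$G\asymp x^\varpi,\qquad G'\asymp f\asymp x^{\varpi-1},\qquad f'\asymp x^{\varpi-2}.$$

Since $f$ increases strictly from $0$ and $0\le G\le f$, the map $\Phi\zeta=f^{-1}\circ G$ is well defined, continuous and nondecreasing. It satisfies $\Phi\zeta(t)-\frac12\asymp x^{\varpi/(\varpi-1)}$. Its local Lipschitz constant at $t>\frac12$ is therefore at most
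$$Cx^{\varpi-1}x^{-\varpi(\varpi-2)/(\varpi-1)}=Cx^{1/(\varpi-1)}.$$
Thus $\Phi$ maps $\mathcal Z$ into itself if $\lambda_0$ is small.

The map $\Phi$ is continuous. Indeed, if $\zeta_m\to\zeta$ uniformly, then $G_m\to G$ and $f_m\to f$ uniformly. Hence $f\circ\Phi\zeta_m\to G$ uniformly, and $f^{-1}$ is uniformly continuous.

Schauder's theorem gives a fixed point $\zeta$, which satisfies $f\circ\zeta=G$. The required maximum is then attained at $s=\zeta(t)\le t$. Its value $\zeta G-F\circ\zeta$ is Lipschitz, vanishes at $\frac12$, and has derivative $\zeta G'=\psi'$ almost everywhere. So it equals $\psi$. ∎

Fix this $F$, and let $\lambda\le\lambda_0$. For $B$ large, $P_F$ belongs to $\mathcal C(\varpi,\eta)$ for every $\eta$.

**Lemma 6.** Given $\bar\eta$, there is $\beta\in(0,1/4]$ with the following property. Let $0\le\eta\le\bar\eta$, $0<h\le\lambda_0/2$ and $\delta=\beta h^{1+\eta}$. Then there is a law $P_{\tilde F}\in\mathcal C(\varpi,\eta)$ with change point $\frac12+\delta$, such that $r=\tilde F'-f$ satisfies
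$$|r(\tfrac12+x)|\le C\delta(x+\delta)^{\varpi-2}\quad\text{for a.e. }x\in[0,2h],\tag{14}$$
and $r$ vanishes elsewhere.

*Proof.* Let $\kappa=1/(1+2\delta)$ and $F_\kappa(t)=\kappa^{-\varpi}F(\kappa t)$. The ratio $s/t$ is invariant under dilation, so
$$\mathcal D_{F_\kappa}(t)=\kappa^{-\varpi}\mathcal D_F(\kappa t)=c(t-\tfrac12-\delta)_+^\varpi\qquad(t\le\tfrac12+\delta+\lambda).$$
Since $0\le t-\kappa t\le2\delta$, Lemma 5 gives, at $t=\frac12+x$ with $x>0$,
$$|F_\kappa-F|\le C\delta x^{\varpi-1},\qquad|F_\kappa'-f|\le C\delta(x+\delta)^{\varpi-2}.$$
For the second estimate, use the bound on $f$ when $x\le4\delta$ and the bound on $f'$ when $x>4\delta$.

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\tilde F=F+\chi(x/h)(F_\kappa-F).$$
Then (14) holds. Also $-C\beta\le\tilde F'\le C$, so the intensity is positive and bounded for small $\beta$.

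For $x\le h$ we have $\mathcal D_{\tilde F}=\mathcal D_{F_\kappa}$. For $x\ge h\ge4\delta$, (13) gives
$$|\mathcal D_{\tilde F}-\mathcal D_{F_\kappa}|\le C\delta x^{\varpi-1}\le C\beta x^{\varpi+\eta}\le C\beta\,2^{\varpi+\bar\eta}(x-\delta)^{\varpi+\eta}.$$
So (1) holds if $\beta$ is small. ∎

It suffices to prove the lower bounds when $\mu$ and $W$ are observed completely. Let $\mathcal L_r=dP_{\tilde F}/dP_F$ in that experiment. For two perturbations $r_1,r_2$, the exponential formula for Poisson processes gives
$$E_F\,\mathcal L_{r_1}\mathcal L_{r_2}=\exp\Big(k\|\pi\|_1\int_0^1\frac{r_1r_2}{1+f}\Big).\tag{15}$$

### Part (a)

By (14), $\int r^2\le C\delta^2\int_\delta^{3h}x^{2\varpi-4}\,dx$. Hence
$$\int r^2\le C\cdot\begin{cases}\delta^{2\varpi-1},&\varpi<3/2\text{ or }\eta=0,\\ \delta^2\log(1/\delta),&\varpi=3/2,\\ \delta^{1/\gamma},&\varpi>3/2.\end{cases}$$
Take $\delta=2c_0r_n$ with $c_0$ small. By (15), $E_F\mathcal L_r^2\le2$, so the total variation distance between the two laws is at most $1/2$. Their change points differ by $\delta$. Under at least one of them, any estimator therefore errs by at least $\delta/2$ with probability at least $1/4$.

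### Part (b)

Fix $[\eta_1,\eta_2]\subset(0,\bar\eta)$. For $\eta$ in this interval, apply Lemma 6 with
$$h_\eta=(b_0L/k)^{1/(2\varpi+2\eta-1)},\qquad\delta_\eta=\beta(b_0L/k)^{\gamma(\eta)},$$
where $b_0\in(0,1]$ is chosen below. Denote the resulting law, perturbation and likelihood ratio by $P_\eta$, $r_\eta$ and $\mathcal L_\eta$.

Let $\eta\le\eta'$, so that $h_\eta\le h_{\eta'}$. Put $\Theta=(h_\eta+\delta_{\eta'})/(2h_{\eta'})\le1$. By (14),
$$k\int r_\eta^2\le Cb_0L,\qquad k\int_{1/2}^{1/2+2h_\eta}r_{\eta'}^2\le Cb_0L\,\Theta^{2\varpi-3}.$$
The Cauchy–Schwarz inequality and (15) give
$$E_F\,\mathcal L_\eta\mathcal L_{\eta'}\le\exp\big(C_1b_0L\,\Theta^{\varpi-3/2}\big),$$
where $C_1$ does not depend on $\eta_1,\eta_2$. Choose $b_0\le1/(4C_1)$. The right side is then always at most $(\log k)^{1/4}$.

If $\eta'-\eta\ge(\log k)^{-1/2}$, then $\Theta\le e^{-c'\sqrt{\log k}}$ for some $c'>0$. For these pairs the right side is $1+o(1)$, uniformly. The remaining pairs $(\eta,\eta')$ have area $O((\log k)^{-1/2})$. Hence the average $\bar{\mathcal L}$ of $\mathcal L_\eta$ over $[\eta_1,\eta_2]$ satisfies $E_F\bar{\mathcal L}^2\le1+o(1)$. Since $E_F\bar{\mathcal L}=1$, it follows that $E_F|\bar{\mathcal L}-1|\to0$.

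Let $\mathcal A_n=\{|\check\theta_n-\frac12|\le\delta_{\eta_2}/2\}$. Because $\varpi>3/2$, the function $\gamma$ is strictly increasing. The hypothesis on $\check\theta_n$ therefore gives $P_F(\mathcal A_n)\to1$. So the average of $P_\eta(\mathcal A_n)$ over $[\eta_1,\eta_2]$ also tends to one. Along a subsequence, $P_\eta(\mathcal A_n)\to1$ for almost every $\eta\in[\eta_1,\eta_2]$.

Under $P_\eta$ the change point is $\frac12+\delta_\eta$, and $\delta_\eta\ge\delta_{\eta_2}$. On $\mathcal A_n$ the error is thus at least
$$\delta_\eta/2\ge\tfrac12\beta b_0\,(L/k)^{\gamma(\eta)}.$$
Take $c_0=\beta b_0/2$ and exhaust $(0,\bar\eta)$ by countably many intervals $[\eta_1,\eta_2]$. ∎

## References

[A] A. C. Aitken. On Bernoulli's numerical solution of algebraic equations. *Proc. Roy. Soc. Edinburgh* 46 (1926).

[DJ] M. Döring and U. Jensen. Smooth change point estimation in regression models with random design. *Ann. Inst. Statist. Math.* 67 (2015).

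[GJTZ] A. Goldenshluger, A. Juditsky, A. Tsybakov and A. Zeevi. Change-point estimation from indirect observations. 2. Adaptation. *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008), 819–836.

[GTZ] A. Goldenshluger, A. Tsybakov and A. Zeevi. Optimal change-point estimation from indirect observations. *Ann. Statist.* 34 (2006), 350–372.

[HD] M. Hoffmann and H. Dette. On detecting changes in the jumps of arbitrary size of a time-continuous stochastic process. *Electron. J. Statist.* 13 (2019), 3654–3709. Numbering as in arXiv:1802.08658.

[HNS] M. Hušková, N. Neumeyer and L. Selk. Analysis of gradual changes in nonparametric regression based on a new optimization method in the non-unique case. arXiv:2606.30864 (2026).

[HVD] M. Hoffmann, M. Vetter and H. Dette. Nonparametric inference of gradual changes in the jump behaviour of time-continuous processes. *Stochastic Process. Appl.* 128 (2018). Numbering as in arXiv:1704.04040.

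[L] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).

[MBS] A. Mallik, M. Banerjee and B. Sen. Asymptotics for p-value based threshold estimation in regression settings. *Electron. J. Statist.* 7 (2013), 2477–2515.

[N] M. H. Neumann. Optimal change-point estimation in inverse problems. *Scand. J. Statist.* 24 (1997).

[VD] M. Vogt and H. Dette. Detecting gradual changes in locally stationary processes. *Ann. Statist.* 43 (2015), 713–740.
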